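\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\Hyp}{{\mathcal H}yp}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
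\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}

\title[Hyperelliptic limits over the integers]{Hyperelliptic limits of canonical curves over the integers and symbolic powers of the ribbon ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Away from characteristic $2$, Polishchuk and Rains embedded the blow-up of a $\PGL_g$-bundle over the moduli space of curves along the hyperelliptic locus into the blow-up of the canonical Hilbert scheme along the ribbon locus. They conjectured that this embedding extends over $\Z$. We disprove the conjecture in every genus $g\ge 3$. We then show that their theorem, including the description of the image, holds over $\Z$ for the symbolic blow-up. The blow-up of the $(2g+2)$nd symbolic power already gives an open embedding, and this exponent is optimal when $g+1$ is a power of $2$.
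\end{abstract}

\maketitle

\section*{Introduction}

How is the moduli space of curves of genus $g\ge 3$ related, over $\Z$, to the Hilbert scheme of their canonical models? For nonhyperelliptic curves the two differ only by a choice of coordinates in $\P^{g-1}$. When a curve becomes hyperelliptic, its canonical model tends to a {\it ribbon}, that is, a double structure on a rational normal curve (see Bayer and Eisenbud \cite{BE} and Fong \cite{Fong}). So the question is how to compare the hyperelliptic locus with the ribbon locus.

Polishchuk and Rains \cite{PR} answered it in characteristic $\neq 2$. Let $\wt\MM_g$ be the stack of smooth curves with a basis of differentials up to a scalar, and let $X$ be the coarse space of its blow-up along the hyperelliptic locus. Let $H$ be the open part of the Hilbert scheme specified in Section \ref{ribbon-sec}, and let $R\sub H$ be the ribbon locus. By \cite[Thm.\ 3.6.2]{PR}, in characteristic $\ne 2$ the scheme $X$ is an explicit open subscheme of $\Bl_RH$. The closing remark of \cite{PR} conjectures that $X$ is open in $\Bl_RH$ over $\Z$, where $R$ is extended from $\Z[1/2]$ by taking the closure. We know of no later work on this conjecture.

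We show that the conjecture is false for every $g\ge 3$ (see Theorem \ref{small-thm}). The morphism $X\to\Bl_RH$ exists over $\Z$. However, at a hyperelliptic curve of characteristic $2$ it records only the ribbon and the branch divisor, and its fiber there has dimension $g+1$.

Our main result is that the restriction on the characteristic disappears if the powers of the ideal $\II$ of $R$ are replaced by its symbolic powers $\II^{(n)}$. This changes nothing over $\Z[1/2]$. We prove that the algebra $\bigoplus_n\II^{(n)}$ is finitely generated, and that over $\Z$ there is an open immersion
$$X\hookrightarrow\Proj\bigoplus_{n\ge 0}\II^{(n)}$$
whose image is the complement of the strict transform of the locus of singular curves (see Theorem \ref{main-thm}).

We also estimate how large a symbolic power is needed. Let $q$ be the power of $2$ with $g+1<q\le 2g+2$. The morphism $X\to\Bl_{\II^{(n)}}H$ is an open immersion for $n\ge 2g+2$, and it contracts curves for $n<q$. So if $g+1$ is a power of $2$, it is an open immersion exactly when $n\ge 2g+2$. For plane quartics, for instance, the least exponent is $8$. For other $g$ our two bounds differ by a factor less than $2$, and we do not determine the least exponent. For the analogous problem over a field of characteristic $2$ we show that the answer is $q$ or $q+1$ in every genus (see Proposition \ref{char2-prop}).

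The proofs start from a local equation $y^2-A(x)y+B(x)=0$ of the universal curve near a ribbon. We build coordinates on $X$ from the Taylor coefficients of the square root of $A^2-4B$. Coefficients of this kind go back to Hilbert's criterion \cite{Hilbert} for a binary form to be a perfect power. The coordinates that the ordinary blow-up misses are obtained by dividing certain combinations of them by $2$. This gives smooth charts on the symbolic blow-up, and the purity theorems of van der Waerden and Moret-Bailly then reduce the comparison with $X$ to the theorem of \cite{PR}.

\medskip

\noindent
{\it Conventions}. We fix $g\ge 3$ and set $m=g+1$, so that $m<q\le 2m$. We write $k=\ov{\mathbb F}_2$, and $W$ for its ring of Witt vectors. For a series $u(x)$ we denote by $u_r$ the coefficient of $x^r$ and by $u'$ the derivative.

\section{Ribbons and hyperelliptic curves over the integers}

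\subsection{The ribbon locus and its symbolic powers}\label{ribbon-sec}

Let $D\sub\P^{g-1}$ be a rational normal curve over an algebraically closed field, and let $\LL=\omega_D(-1)\simeq\OO_{\P^1}(-m)$. In every characteristic
\begin{equation}\label{conormal-eq}
\II_D/\II_D^2\simeq\LL^{\oplus g-2}
\end{equation}
(see \cite[Lem.\ 1.1.3]{PR}). Hence every nonzero map $\II_D\to\LL$ is surjective. Its kernel is the ideal of a {\it canonical ribbon} $C$. The pairs $(D,C)$ form a $\P^{g-3}$-bundle $\wt R$ over $\PGL_g/\PGL_2$. It is smooth over $\Z$ of relative dimension $g^2+g-7$.

Let $H_g$ be the Hilbert scheme over $\Z$ of subschemes of $\P^{g-1}$ with the Hilbert polynomial of a canonical curve. By \cite[Sec.\ 3.5]{PR}, there is a projective scheme of nested pairs in which the points of $\wt R$ form the preimage of an open subset of $H_g$. This set-theoretic statement does not depend on the characteristic. So the image $R\sub H_g$ of $\wt R$ is locally closed, and we give it the reduced structure. The map $\wt R\to R$ is finite and bijective on geometric points. It is an isomorphism over $\Z[1/2]$, by \cite[Prop.\ 3.5.3]{PR} applied to the fibers. The closure $\ov R$ is the center of the blow-up in the conjecture.

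The next lemma is the computation of \cite[Sec.\ 6]{BE}. We recall it because we need it in characteristic $2$.

\begin{lem}\label{smooth-lem}
Along $R$, the scheme $H_g$ is smooth over $\Z$ of relative dimension $g^2+3g-4$.
\end{lem}

\begin{proof}
A ribbon $C$ is a local complete intersection. Let $N_C$ be its normal bundle. By \eqref{conormal-eq}, the outer terms of the sequence
$$0\to\II_D^2/\II_D\II_C\to\II_C/\II_D\II_C\to\II_C/\II_D^2\to 0$$
are $\LL^2$ and $\LL^{\oplus g-3}$. Dualizing, we get
\begin{equation}\label{normal-eq}
0\to(\LL^{-1})^{\oplus g-3}\to N_C|_D\to\LL^{-2}\to 0.
\end{equation}
Since $N_C$ is an extension of $N_C|_D$ by $N_C|_D\otimes\LL$, we have $H^1(N_C)=0$ and $h^0(N_C)=g^2+3g-4$.
\end{proof}

Consider the open set of those $[C]\in H_g\setminus(\ov R\setminus R)$ at which $H_g$ is smooth over $\Z$, $C$ spans $\P^{g-1}$, and $h^0(\OO_C)=1$. Let $H$ be its connected component containing $R$. Let $\Sigma\sub H$ be the closed set of singular curves, and let $\II\sub\OO_H$ be the ideal of $R$.

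The symbolic power $\II^{(n)}$ consists of the functions of order at least $n$ at the generic point of $R$. Since $R$ is smooth over $\Z[1/2]$, we have
\begin{equation}\label{symbolic-eq}
\II^{(n)}=\OO_H\cap\II^n[1/2].
\end{equation}
The right-hand side commutes with flat base change. We set
$$P_n=\Bl_{\II^{(n)}}H,\qquad P=\Proj\bigoplus_{n\ge 0}\II^{(n)}.$$
Over $\Z[1/2]$ all these schemes are equal to $\Bl_RH$ and are smooth.

\subsection{The map to the Hilbert scheme}

The hyperelliptic locus $\wt\Hyp_g\sub\wt\MM_g$ is a closed substack of codimension $g-2$, smooth over $\Z$ \cite{LL}. Over it the canonical map is a flat double cover of a family of rational normal curves \cite{LK}. Let $\XX$ be the blow-up of $\wt\MM_g$ along $\wt\Hyp_g$, and let $\EE$ be the exceptional divisor. Both are irreducible and smooth over $\Z$.

The stack $\XX$ is the Proj of a graded algebra over $\MM_g$. Its coarse space $X$ is the Proj of the direct image of this algebra on the coarse moduli scheme. Thus $X$ is a normal separated scheme of finite type over $\Z$.

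Let $v$ be a first order deformation of a hyperelliptic curve $C$ and of its canonical map $f:C\to D\sub\P^{g-1}$. Pulling back equations of $D$ and dividing by the parameter gives a map
$$\obs(v):\II_D\to f_*\OO_C/\OO_D\simeq\LL.$$
By \cite[Prop.\ 2.1.2, Cor.\ 2.1.4]{PR}, in every characteristic $\obs$ identifies the normal space to the hyperelliptic locus with $\Hom(\II_D,\LL)$. We use this to describe over $\Z$ the morphism of \cite[Cor.\ 3.3.4]{PR}.

\begin{prop}\label{image-prop}
Let $S\to\XX$ be an \'etale chart on which the exceptional divisor $E$ has the equation $t=0$. Let $f:C\to\P^{g-1}_S$ be the canonical map, and let $D\sub\P^{g-1}_E$ be the image of $C_E$. Then the image $\ov C$ of $f$ is flat over $S$, and
\begin{equation}\label{image-eq}
\OO_{\ov C}=\ker(f_*\OO_C\to f_*\OO_{C_E}/\OO_D).
\end{equation}
Its fiber at the point of $E$ given by a normal vector $v$ is the ribbon defined by $\obs(v)$.
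\end{prop}

\begin{proof}
The sheaf $G=f_*\OO_C/\OO_{\ov C}$ is supported over $E$, and $G/tG$ is the line bundle $\LL_E=f_*\OO_{C_E}/\OO_D$ on $D$. Define $\lambda:\II_D\to\LL_E$ by lifting an equation of $D$ to $\P^{g-1}_S$, pulling it back to $C$, and dividing by $t$. On the fiber corresponding to $v$ this is a nonzero multiple of $\obs(v)$, so $\lambda$ is surjective. Hence $tG=t^2G$. Since a power of $t$ kills $G$, we get $tG=0$, which is \eqref{image-eq}.

The sheaf $\LL_E$ has Tor-dimension $1$ over $S$, so $\OO_{\ov C}$ is flat. The kernel of $\OO_{\ov C}/t\to\OO_D$ is $tf_*\OO_C/t\OO_{\ov C}\simeq\LL_E$, and $\II_D$ maps onto it by $\lambda$.
\end{proof}

We obtain a morphism $\XX\to H$. It restricts to the usual identification of $\XX\setminus\EE$ with the scheme $H\setminus\Sigma$ of smooth canonical curves. The geometric points of $X$ over a ribbon supported on $D$ are the isomorphism classes of smooth double covers of $D$ of genus $g$.

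We will use the following facts from \cite[Thm.\ 3.6.2, Rem.\ 3.6.3, Prop.\ 3.6.6]{PR}. Over a field of characteristic $\neq 2$, one has $\II\OO_\XX=\OO_\XX(-2\EE)$, and the induced map $X\to\Bl_RH$ is an open immersion. Along $\EE$ the automorphism group is $\Z/2$, acting by a reflection, so that $\XX$ is the square root stack of $X$ along the exceptional divisor.

\section{The Hilbert scheme near a ribbon of characteristic $2$}\label{local-sec}

\subsection{The equation of the universal curve}

Fix a canonical ribbon $C_0$ over $k$, supported on $D_0$. Let $(O,\fm)$ be the completed local ring of $H_W$ at $C_0$, and let $T$ be that of $\wt R_W$ at $(D_0,C_0)$. Then $T$ is finite over $O$, and the kernel of $O\to T$ is the prime ideal $I=\II O$. By \eqref{symbolic-eq}, $\II^{(n)}O=I^{(n)}=O\cap I^n[1/2]$.

Choose a coordinate $x$ on $D_0$. We call $x=0$ the {\it base point}. Over $\A^1\sub D_0$ the ribbon is $\Spec k[x,y]/(y^2)$. In the trivialization of $\LL$ given by $y$, the global sections of $\LL^{-r}$ are the polynomials of degree $\le rm$. Lift $x$ and $y$ to the universal formal deformation of $C_0$. Over $\A^1$ its ring of functions is
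$$O\langle x\rangle[y]/(y^2-Ay+B),\qquad A,B\in\fm O\langle x\rangle,$$
where $O\langle x\rangle$ is the $\fm$-adic completion of $O[x]$. We can move the base point in $\A^1$ by replacing $x$ with $x-x_0$, where $x_0\in W$.

Over $T$ the rational normal curve is given by $y=c(x)$, with $c\in\fm_TT\langle x\rangle$, and $(y-c)^2=0$ on the ribbon. Thus
\begin{equation}\label{ribbon-eq}
A=2c,\quad B=c^2\quad\text{over }T.
\end{equation}
In particular, all coefficients of the discriminant
$$\De=A^2-4B$$
lie in $I$. For a series $u$ and an odd $l$ we put $Q_l(u)=\sum_{r<l/2}u_ru_{l-r}$, so that $(u^2)_l=2Q_l(u)$. In sums, the index $i$ runs over $0,\ldots,m$ and the index $l$ runs over $1,3,\ldots,2m-1$.

\begin{lem}\label{coord-lem}
(i) We have $O=W[[z,A_0,\ldots,A_m,B_0,\ldots,B_{2m}]]$ for some tuple $z$ of $g^2-9$ elements. The derivative $\dot B$ of $B$ along any tangent vector to $H_k$ at $C_0$ is a polynomial of degree $\le 2m$.

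\noindent
(ii) For $j>m$ there are $e_j,h_{ji}\in\fm$ and $p_{jl}\in O$ such that
\begin{equation}\label{relation-eq}
A_j=2e_j+\sum_ih_{ji}A_i+\sum_lp_{jl}B_l.
\end{equation}

\noindent
(iii) We have $T=W[[z,c_0,\ldots,c_m]]$.
\end{lem}

\begin{proof}
(i) Let $\TT^1$ be the cokernel of $T_{\P^{g-1}}|_{C_0}\to N_{C_0}$. The differential of $y^2$ vanishes in characteristic $2$, so $\TT^1$ is a line bundle on $C_0$. The restriction of $N_{C_0}\to\TT^1$ to $D_0$ is the surjection in \eqref{normal-eq}. Hence the kernel of $N_{C_0}\to\TT^1$ is an extension of $(\LL^{-1})^{\oplus g-3}$ by $\OO_{D_0}^{\oplus g-3}$, and $H^0(N_{C_0})\to H^0(\TT^1)$ is surjective. We also have an exact sequence
$$0\to H^0(\LL^{-1})\to H^0(\TT^1)\to H^0(\LL^{-2})\to 0.$$
Over $\A^1$ the section of $\TT^1$ given by a tangent vector is $\dot B-\dot Ay$. So $\dot B$ is an arbitrary polynomial of degree $\le 2m$, and when $\dot B=0$, $\dot A$ is an arbitrary polynomial of degree $\le m$. Together with Lemma \ref{smooth-lem} this gives (i).

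(ii) By \eqref{ribbon-eq}, the kernel of the finite map $O\to T/2$ contains $2$, all $A_j$, and all odd coefficients of $B$. The ideal $(2,A_0,\ldots,A_m,B_1,B_3,\ldots,B_{2m-1})$ is prime, and the quotient by it has dimension $g^2+g-7=\dim T/2$. So it is the whole kernel, which gives \eqref{relation-eq}. Differentiating along vectors with $\dot B=0$ shows that $h_{ji}\in\fm$. Dividing \eqref{relation-eq} by $2$ in $T$, we get
\begin{equation}\label{c-eq}
c_j=e_j+\sum_ih_{ji}c_i+\sum_lp_{jl}Q_l(c),
\end{equation}
so $e_j\in\fm$.

(iii) Take a tangent vector to $\wt R_k$ that kills $z,c_0,\ldots,c_m$. It kills $\fm$ by \eqref{ribbon-eq}, and then all $c_j$ by \eqref{c-eq}. So it deforms neither $C_0$ nor $D_0$, and is zero. The assertion follows by comparing dimensions.
\end{proof}

A smooth double cover of $D_0$ of genus $g$ has an equation $w^2+\alpha w=\beta$, with $\alpha\ne0$, $\deg\alpha\le m$ and $\deg\beta\le 2m$. Its branch divisor is defined by $\alpha^2\in H^0(\LL^{-2})$.

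\begin{lem}\label{pullback-lem}
Let $s\in\XX(k)$ be the point over $C_0$ given by such a cover, and let $t$ be an equation of $\EE$ at $s$. Then the pullback of $\De$ is divisible by $t^2$, and the value of $\De/t^2$ at $s$ is a nonzero constant multiple of $\alpha^2$. Furthermore, $\II^{(n)}\OO_\XX=\OO_\XX(-2n\EE)$ on all of $\XX$, for every $n$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the completed local ring of a chart of $\XX_W$ at $s$. Over $\A^1$, the completion of $\OO_C$ is free over $\Lambda\langle x\rangle$ with a basis $1,w$. By \eqref{image-eq}, the completion of $\OO_{\ov C}$ has the basis $1,tw$. So up to a unit, its discriminant $\De$ is $t^2$ times the discriminant of $\OO_C$. This proves the first assertion.

The inclusion $\II^{(n)}\OO_\XX\sub\OO_\XX(-2n\EE)$ can be checked over $\Q$, where it is known. It suffices to prove equality for $n=1$, on each fiber over $\Z$. In characteristic $\neq 2$ it is known. At $s$ it holds because $\alpha\neq 0$.
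\end{proof}

Consequently, we have birational morphisms over $H$,
$$\phi:X\to P,\qquad\phi_n:X\to P_n\quad(n\ge 1).$$

\subsection{Initial forms}

Let $Y=O[[c_0,\ldots,c_m]]$, with the $c_i$ as new variables. By Lemma \ref{coord-lem}(iii), we can view $T$ as the subring $W[[z,c_0,\ldots,c_m]]$ of $Y$, and $c$ as a series over $Y$. Put
$$a=A-2c,\qquad b=B-Ac+c^2,\qquad\text{so that}\quad\De=a^2-4b.$$
Then $Y=T[[a_0,\ldots,a_m,b_0,\ldots,b_{2m}]]$. Give weight $1$ to $a_0,\ldots,a_m$ and weight $2$ to $b_0,\ldots,b_{2m}$. Let $F^e\sub Y$ be the ideal generated by the monomials of weight $\ge e$. By \eqref{ribbon-eq}, the projection $Y\to Y/F^1=T$ extends the map $O\to T$, and all coefficients of $a$ and $b$ lie in $F^1$.

\begin{lem}\label{filtration-lem}
We have $I^{(n)}=O\cap F^{2n}$.
\end{lem}

\begin{proof}
We know that $I=O\cap F^1$. For $r\le 2m$ the element $\De_r$ lies in $F^2$, and its part of weight $2$ is $-4b_r$ plus a quadratic form in the $a_i$. So these $2m+1$ elements are linearly independent over $T$ modulo $(F^1)^2$. Since $\dim O_I=2m+1$, they form a regular system of parameters of $O_I$. Their parts of weight $2$ are algebraically independent over $T$. Hence a function of order exactly $n$ along $I$ lies in $F^{2n}\setminus F^{2n+1}$.
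\end{proof}

For $f\in I^{(n)}$, let $\ini_n(f)$ be its part of weight $2n$, with the coefficients reduced modulo $\fm_T$. We regard it as a function of a pair of polynomials $\alpha,\beta\in k[x]$ of degrees $\le m$ and $\le 2m$. Note that it has degree $\le n$ in $\beta$. If $\ini_n(f)(\alpha,\beta)\neq0$ for some $n>0$ and some $f$, then evaluation at $(\alpha,\beta)$ defines a point of $P$ over $C_0$. We denote it by $[\alpha,\beta]$.

\begin{definition}
An {\it arc of type} $(\alpha,\beta)$ is a local $W$-homomorphism $\gamma:O\to k[[t]]$ such that, for $i\le m$ and $r\le 2m$,
$$\gamma(z)\equiv 0,\quad\gamma(A_i)\equiv t\alpha_i\pmod{t^2},\qquad\gamma(B_r)\equiv t^2\beta_r\pmod{t^3}.$$
We write $\gamma_{\alpha,\beta}$ for the arc for which these congruences are equalities.
\end{definition}

\begin{lem}\label{arc-lem}
Let $\gamma$ be an arc of type $(\alpha,\beta)$.

\noindent
(i) For $f\in I^{(n)}$ we have $\gamma(f)\equiv t^{2n}\ini_n(f)(\alpha,\beta)\bmod t^{2n+1}$. Thus, if $[\alpha,\beta]$ is defined, it is the limit of $\gamma$ in $P$.

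\noindent
(ii) We have $\gamma(A)\equiv t\alpha\bmod t^2$ and $\gamma(\De)\equiv t^2\alpha^2\bmod t^3$.

\noindent
(iii) If $\alpha=0$, then $\gamma$ has type $(0,\beta(x+x_0))$ with respect to the base point $x_0$.
\end{lem}

\begin{proof}
Extend $\gamma$ to $Y$ by sending $c_0,\ldots,c_m$ to $0$. Then $\gamma(c)\equiv0\bmod t^2$, so $\gamma(a)=\gamma(A)$ and $\gamma(b)\equiv\gamma(B)\bmod t^3$. This gives (i). Part (ii) follows from \eqref{relation-eq}, since $h_{ji}\in\fm$.

The arcs with $\alpha=0$ are those with $\gamma(\fm)\sub(t^2)$. Modulo $t^3$ such an arc is a tangent vector, and $\beta=\dot B$ by Lemma \ref{coord-lem}(i). This description is compatible with translations of $x$, which gives (iii).
\end{proof}

\subsection{A smooth chart}

Put $\FF_n=\De_0^{-n}I^{(n)}$. This is an increasing multiplicative filtration. The chart of $P_n\times_H\Spec O$ given by $\De_0^n$ and the chart of $P\times_H\Spec O$ given by $\De_0$ have the coordinate rings
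$$\Gamma_n=O[\FF_n],\qquad\Gamma_\infty=\bigcup_n\FF_n.$$
The elements $2$ and $\De_0=A_0^2-4B_0$ are coprime in $O$. Hence
\begin{equation}\label{F-eq}
\FF_n=O[1/\De_0]\cap\De_0^{-n}I^n[1/2].
\end{equation}

\begin{lem}\label{functions-lem}
(i) There are unique series $\si$ and $d$ over $O[1/\De_0]$, with $\si_0=1$ and $d_0=0$, such that
\begin{equation}\label{sigma-d-eq}
A=A_0\si+2d,\qquad B=B_0\si^2+A_0\si d+d^2.
\end{equation}
They satisfy $\si^2=\De/\De_0$ and $\si_r,d_r\in\FF_r$.

\noindent
(ii) For $j>m$ there is an element $\rho_j\in\FF_{\max(j,2m-1)}$ such that
\begin{align}
2\rho_j&=\si_j-\sum_ih_{ji}\si_i-\sum_lp_{jl}(\si d)_l,\label{rho1-eq}\\
-A_0\rho_j&=d_j-e_j-\sum_ih_{ji}d_i-\sum_lp_{jl}\bigl(B_0Q_l(\si)+Q_l(d)\bigr).\label{rho2-eq}
\end{align}
\end{lem}

\begin{proof}
(i) The coefficients of $x^r$ in \eqref{sigma-d-eq} express $A_0\si_r+2d_r$ and $2B_0\si_r+A_0d_r$ through earlier coefficients. This linear system has determinant $\De_0$, so $\si$ and $d$ exist and are unique. Substitution gives $A^2-4B=\De_0\si^2$. By the binomial formula, $\De_0^r\si_r\in I^r[1/2]$. The same then holds for $d_r=(A_r-A_0\si_r)/2$. Now apply \eqref{F-eq}.

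(ii) Let $U_j$ and $V_j$ be the right-hand sides of \eqref{rho1-eq} and \eqref{rho2-eq}. Substituting \eqref{sigma-d-eq} into \eqref{relation-eq} gives $A_0U_j+2V_j=0$. Since $A_0$ is a unit in $O[1/\De_0]/2$, the element $\rho_j=U_j/2$ lies in $O[1/\De_0]$, and it satisfies both equations. By (i), $U_j\in\FF_{\max(j,2m-1)}$. By \eqref{F-eq}, the same holds for $\rho_j$.
\end{proof}

Let $\Gamma\sub\Gamma_{2m}$ be the $O$-algebra generated by the $\si_r,d_r$ with $r\le 2m$ and the $\rho_j$ with $m<j\le 2m$.

\begin{prop}\label{chart-prop}
(i) The reduced fiber of $\Spec\Gamma$ over $\fm$ is the affine space $\A^{2m}_k$ with coordinates $\si_1,\ldots,\si_m,\rho_{m+1},\ldots,\rho_{2m}$. Each of its $k$-points is the image of some $[\alpha,\beta]$ with $\alpha_0=1$ and $\beta_0=0$. The coordinates of this image are
\begin{equation}\label{point-eq}
\si_i=\alpha_i,\qquad\rho_j=w_j+\kappa_j(\alpha),
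\end{equation}
where $w\in xk[[x]]$ solves $w^2+\alpha w=\beta$, and $\kappa_j(\alpha)$ does not depend on $\beta$.

\noindent
(ii) Let $\fn\sub\Gamma$ be a maximal ideal over $\fm$. Then $\Gamma_\fn$ is regular, and $2,A_0,B_0$ are part of a regular system of parameters. The ring
$$\wt\Gamma_\fn=\Gamma_\fn[y_0]/(y_0^2-A_0y_0+B_0)$$
is also regular and local, and in it $\De_0$ is the square of a regular parameter.

\noindent
(iii) We have $\Gamma_\infty\sub\Gamma_\fn$. Hence, for $2m\le n\le\infty$, the map $\Spec\Gamma_n\to\Spec\Gamma$ identifies the points over $\fm$ and their local rings.
\end{prop}

\begin{proof}
(i) On the reduced fiber, \eqref{sigma-d-eq} gives $d^2\equiv0\bmod x^{2m+1}$. So $d_i=0$ for $i\le m$, and therefore $Q_l(d)=0$. Now \eqref{rho2-eq} and \eqref{rho1-eq} give $d_j=\si_j=0$ for $m<j\le 2m$. Thus the reduced fiber is a closed subscheme of $\A^{2m}_k$.

Let $\gamma=\gamma_{\alpha,\beta}$, with $\alpha_0=1$ and $\beta_0=0$. Since $\gamma(\De_0)=t^2$, Lemma \ref{arc-lem} shows that $\gamma$ extends to a homomorphism $\Gamma_\infty\to k[[t]]$. The first equation in \eqref{sigma-d-eq} gives $\gamma(\si)=\gamma(A)/t\equiv\alpha\bmod t$. The second gives
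$$(\gamma(d)/t)^2+\gamma(\si)\,(\gamma(d)/t)\equiv\beta\pmod{x^{2m+1}}.$$
Solving recursively, we find $\gamma(d_r)\equiv tw_r\bmod t^2$ for $r\le 2m$. The two sums in \eqref{rho2-eq} then map into $(t^2)$. We obtain \eqref{point-eq}, where $\kappa_j(\alpha)$ is the coefficient of $t$ in $\gamma(e_j)$. For a given $\alpha$ we can prescribe $w_1,\ldots,w_{2m}$ arbitrarily by the choice of $\beta$. So all points of $\A^{2m}_k$ occur.

(ii) By the dimension formula, $\dim\Gamma_\fn=\dim O$. Consider the $\dim O$ elements
$$2,\ z,\ A_0,\ B_0,\qquad d_r,\ \si_r-\si_r^0\quad(1\le r\le m),\qquad\rho_j-\rho_j^0\quad(m<j\le2m),$$
where $\si_r^0,\rho_j^0\in W$ lift the values at $\fn$. Let $\mathfrak a$ be the ideal generated by these elements and $\fn^2$. All $d_r$ with $r\le 2m$ lie in $\fn$. So \eqref{sigma-d-eq} and Lemma \ref{coord-lem}(i) show that $\fm\sub\mathfrak a$. For $m<j\le 2m$, equation \eqref{rho2-eq} now gives $d_j\in\mathfrak a$, and then \eqref{rho1-eq} gives $\si_j\in\mathfrak a$. Hence $\mathfrak a=\fn$, and our elements form a regular system of parameters.

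Replacing $B_0$ by $y_0$ and $A_0$ by $2y_0-A_0$, we get a regular system of parameters of $\wt\Gamma_\fn$. Finally, $(2y_0-A_0)^2=\De_0$.

(iii) Let $V\supset\Gamma_\infty$ be the valuation ring of the order of vanishing along $I$, and let $\fp\sub\Gamma$ be its center. The ring $\Gamma_\fp$ contains $O_I$ and the ratios $\De_r/\De_0=(\si^2)_r$, $r\le 2m$, of its regular parameters. So $\Gamma_\fp=V$. An element of $\fp$ has the form $f/\De_0^n$ with $f\in I^{(n+1)}$, so it vanishes at every point $[\alpha,\beta]$ with $\alpha_0=1$. By (i), $\fp\sub\fn$.

By (ii), only one prime of height one in $\Gamma_\fn$ contains $\De_0$. It must be $\fp\Gamma_\fn$. An element of $\Gamma_\infty$ is regular at this prime because it lies in $V$. It is regular at the other primes of height one because it lies in $O[1/\De_0]$. As $\Gamma_\fn$ is normal, it contains $\Gamma_\infty$.
\end{proof}

\section{Blow-ups of symbolic powers of the ribbon ideal}

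\subsection{Finite generation}

We keep the notation of Section \ref{local-sec} and put $N=2q$. By Lemma \ref{arc-lem}(ii), a point $[\alpha,\beta]$ with $\alpha\neq0$ lies in the chart $\Spec\Gamma_\infty$ for a suitable base point. We now treat the pairs with $\alpha=0$, which correspond to inseparable double covers.

\begin{lem}\label{base-point-lem}
If $\alpha\ne0$ or $\beta'\neq0$, then $\ini_N(f)(\alpha,\beta)\neq0$ for some $f\in I^{(N)}$.
\end{lem}

\begin{proof}
If $\alpha_i\ne0$, take $f=\De_{2i}^N$. Now let $\alpha=0$. By Lemma \ref{arc-lem}(i) and (iii), we may move the base point so that $\beta_1\neq0$. Take $f=\De_0^N\rho_N\in I^{(N)}$. By \eqref{rho1-eq},
$$2f=\sum_{r=1}^N\binom{1/2}{r}\De_0^{N-r}\bigl((\De-\De_0)^r\bigr)_N-\De_0f_1,\qquad f_1\in I^{(N-1)}.$$
All coefficients of $b$ lie in $F^2$, because $4b=a^2-\De$. Take the parts of weight $2N$ in the above identity and set $a_0=\ldots=a_m=0$. We denote the resulting elements of $T[b_0,\ldots,b_{2m}]$ by bars, so that $\ov\De=-4\ov b$. Recall that $\binom{1/2}{r}=\pm2\cdot4^{-r}K_{r-1}$, where the $K_r$ are the Catalan numbers. Hence
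$$\ov f=\sum_{r=1}^N\pm4^{N-r}K_{r-1}\,b_0^{N-r}\bigl((\ov b-b_0)^r\bigr)_N+2b_0\ov f_1\equiv K_{N-1}b_1^N\pmod 2.$$
The number $K_{N-1}$ is odd, as $N$ is a power of $2$. So $\ini_N(f)(0,\beta)=\beta_1^N\neq0$.
\end{proof}

\begin{prop}\label{finite-prop}
The algebra $\bigoplus_n\II^{(n)}$ is finite over the Rees algebra of $\II^{(N)}$. Every $k$-point of $P$ over $C_0$ has the form $[\alpha,\beta]$, where $(\alpha,\beta)\ne0$ and $\beta$ involves only odd powers of $x$.
\end{prop}

\begin{proof}
Let $\ov Y=Y/(b_0,b_2,\ldots,b_{2m})$. Modulo $\fm$ we have $b=c^2$, so $\ov Y/\fm\ov Y=k[c_0,\ldots,c_m]/(c_0^2,\ldots,c_m^2)$. Thus $\ov Y$ is finite over $O$. It has the same dimension as $O$, so it contains $O$. The finitely generated $O$-algebra $\RR=\bigoplus_{e\ge0}F^e\ov Y$ therefore contains $\bigoplus_nI^{(n)}$, with $I^{(n)}$ placed in degree $2n$.

Taking initial forms gives a surjection
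$$\RR/\fm\RR\to k[a_0,\ldots,a_m,b_1,b_3,\ldots,b_{2m-1}].$$
Its kernel is nilpotent, because $\fm\ov Y$ is $\fm_{\ov Y}$-primary and $(F^{e+1})^2\sub F^1F^{2e}$. By Lemma \ref{base-point-lem}, the images of the elements of $I^{(N)}$ have no common zero except the origin. By the graded Nakayama lemma, $\RR$ is finite over the Rees algebra of $I^{(N)}$. Hence so is $\bigoplus_nI^{(n)}$, and $\Proj\RR\to P\times_H\Spec O$ is surjective. This proves the second assertion.

Since $C_0$ was arbitrary, and $\II^{(n)}=\II^n$ over $\Z[1/2]$, faithfully flat descent shows that $\bigoplus_n\II^{(n)}$ is integral over the Rees algebra of $\II^{(N)}$. The extension of fraction fields is finite, so the first assertion follows from the finiteness of integral closure for domains of finite type over $\Z$.
\end{proof}

Let $Z\sub P$ be the strict transform of $\Sigma$, that is, the closure of $\Sigma\setminus R$.

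\begin{lem}\label{inseparable-lem}
All points $[0,\beta]$ with $\beta'\neq0$ lie in $Z$.
\end{lem}

\begin{proof}
Since $Z$ is closed, we may assume that $\beta'$ is not constant. By Lemma \ref{arc-lem}(iii), we may then move the base point to a root of $\beta'$. Along the arc $\gamma_{0,\beta}$ we now have $A_0=A_1=B_1=0$. So both partial derivatives of $y^2-Ay+B$ vanish over $x=0$, and the arc lies in $\Sigma$. By Lemma \ref{base-point-lem}, it does not lie in $R$. Its limit is $[0,\beta]$.
\end{proof}

\subsection{The open immersion}

We will use two purity theorems.

The first is due to van der Waerden \cite[21.12.12]{EGA}. Consider a birational morphism of finite type from an integral scheme to a regular noetherian scheme. If it is a local isomorphism at all points of codimension one, then it is a local isomorphism everywhere.

The second is due to Moret-Bailly \cite{MB}. Let $U$ be an open subset of a regular noetherian scheme whose complement has codimension at least two. Then every family of smooth proper curves of genus $g$ over $U$ extends to such a family over the whole scheme.

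\begin{thm}\label{main-thm}
Let $g\ge 3$. The following statements hold over $\Z$.

\noindent
(i) The algebra $\bigoplus_n\II^{(n)}$ is finitely generated, and
$$\phi:X=[\Bl_{\wt\Hyp_g}\wt\MM_g]^{\operatorname{coarse}}\to P=\Proj\bigoplus_{n\ge0}\II^{(n)}$$
is an open immersion. Its image is the complement of the strict transform $Z$ of the locus of singular curves. The scheme $X$ is smooth over $\Z$.

\noindent
(ii) For every $n\ge 2g+2$, the morphism $\phi_n:X\to\Bl_{\II^{(n)}}H$ is an open immersion.
\end{thm}

\begin{proof}
Finite generation is part of Proposition \ref{finite-prop}. Let $\psi$ be either $\phi$, or $\phi_n$ with $n\ge2m$. We claim that the target of $\psi$ is smooth over $\Z$ at the image of every closed point $s\in X$. This is clear unless $s$ lies over a ribbon of characteristic $2$. In that case choose the base point outside the branch divisor of the corresponding double cover. By Lemma \ref{pullback-lem}, $\psi(s)$ lies in the chart given by $\De_0$, and the claim follows from Proposition \ref{chart-prop}.

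A point of codimension one in $X$ either lies in $H\setminus\Sigma$ or is the generic point of the exceptional divisor, which has characteristic $0$. In both cases $\psi$ is a local isomorphism there, in the second case by \cite{PR}. By van der Waerden's theorem, $\psi$ is a local isomorphism everywhere. Being separated and birational, it is an open immersion. In particular, $X$ is smooth over $\Z$.

It remains to find the image of $\phi$. It is open and disjoint from $\Sigma\setminus R$, so it is disjoint from $Z$. Conversely, let $\xi\in P\setminus Z$ be a closed point. If $\xi$ does not lie over $R$, it is a smooth canonical curve and belongs to $X$. Assume that it lies over $R$.

There is a regular local scheme $S$ with a flat morphism $S\to P$ that sends the closed point to $\xi$, such that $\II\OO_S=(t^2)$ for a regular parameter $t$. In odd characteristic, adjoin to $\OO_{P,\xi}$ a square root of the equation of the exceptional divisor. In characteristic $2$, Proposition \ref{finite-prop} and Lemma \ref{inseparable-lem} show that $\xi$ comes from a point $[\alpha,\beta]$ with $\alpha\neq0$. After moving the base point, we can take $S=\Spec\wt\Gamma_\fn$ from Proposition \ref{chart-prop}.

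Since $\xi\notin Z$, the open set $t\neq0$ of $S$ maps to $H\setminus\Sigma\sub\XX$. By flatness, the generic point of $t=0$ maps to the generic point of the exceptional divisor of $P_\Q$, which lies in $X_\Q$. There $\XX$ is the square root stack of $X$, so near this point the map lifts to $\XX$. We thus have a morphism to $\wt\MM_g$, defined on $S$ outside a closed subset of codimension at least two. By Moret-Bailly's theorem, the underlying morphism to $\MM_g$ extends to $S$. Since $\wt\MM_g\to\MM_g$ is affine and $S$ is normal, we get a morphism $S\to\wt\MM_g$.

Choose a discrete valuation ring $V$ of the function field of $S$, centered at the closed point. The map $\Spec V\to\wt\MM_g$ lifts to the blow-up $\XX$. The two resulting maps $\Spec V\to P$, through $\XX$ and through $S$, agree at the generic point. So they are equal, and $\xi\in\phi(X)$.
\end{proof}

\subsection{Small symbolic powers}

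A morphism $X\to\Bl_RH$ that extends the immersion of \cite{PR} must be $\phi_1$, because $X$ is flat over $\Z$ and the target is separated. So each part of the next theorem disproves the conjecture of \cite{PR}. Part (ii), for $n=1$, shows in addition that no other choice of the scheme structure on $R$ over the prime $2$ would help.

\begin{thm}\label{small-thm}
Let $g\ge 3$.

\noindent
(i) Two $k$-points of $X$ over the same ribbon have the same image under $\phi_1:X\to\Bl_RH$ if and only if the corresponding double covers have the same branch divisor. The fiber of $\phi_1$ through any such point has dimension $g+1$.

\noindent
(ii) For $1\le n<q$, the morphism $\phi_n$ contracts a curve over every ribbon of characteristic $2$. The same holds for any $H$-morphism $X\to\Bl_\JJ H$, where $\JJ$ is an ideal with zero set $R$ that agrees with $\II^n$ over $\Q$.
\end{thm}

\begin{proof}
Fix a ribbon $C_0$ over $k$. By Theorem \ref{main-thm}, the double covers unramified at the base point form an open subset of the space $\A^{2m}_k$ of Proposition \ref{chart-prop}. By Lemma \ref{pullback-lem}, the branch divisor of such a cover is defined by $(1+\si_1x+\ldots+\si_mx^m)^2$. On this open subset $\phi_n$ is given by the functions $f/\De_0^n$ with $f\in I^{(n)}$. By Proposition \ref{chart-prop}(iii), these functions are regular on all of $\A^{2m}_k$. The value of $f/\De_0^n$ at the point \eqref{point-eq} is $\ini_n(f)(\alpha,\beta)$.

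(i) Choose the base point outside both branch divisors. For $f\in I$, the form $\ini_1(f)$ is the sum of a quadratic form in $\alpha$ and a linear form $\ell(\beta)$. Let $w=\tau x^r$, with $\tau\in k$ and $1\le r\le m$. By \eqref{point-eq}, we have $[\alpha,w^2+\alpha w]=[\alpha,0]$ whenever $\alpha_0=1$. Hence $\ell(\tau^2x^{2r}+\tau\alpha x^r)=0$ for all $\tau$, and so $\ell(\alpha x^r)=0$. Taking $\alpha=1$ and $\alpha=1+x^m$, we see that $\ell$ kills $x,x^2,\ldots,x^{2m}$.

It follows that $f/\De_0$ depends only on $\si_1,\ldots,\si_m$. Conversely, the functions $\De_{2r}/\De_0=\si_r^2$ determine these coordinates. So the fibers of $\phi_1$ are open subsets of the $m$-dimensional affine spaces on which $\si_1,\ldots,\si_m$ are constant.

(ii) Consider the subspace $L\sub\A^{2m}_k$ given by $\si_1=\ldots=\si_m=0$. It meets $X$, since it contains the point given by the curve $w^2+w=x^{2g+1}$. Take $\alpha=1$ and $\beta=\sum_l\beta_lx^l$, with $l$ odd. Then $w=\beta+\beta^2+\beta^4+\ldots$, so \eqref{point-eq} reads
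\begin{equation}\label{Frobenius-eq}
\rho_j=\beta_l^{2^e}+\kappa_j(1)\qquad\text{for }j=2^el.
\end{equation}
Every odd $l<2m$ occurs here for exactly one $j$ with $m<j\le2m$. So all points of $L$ arise in this way, and $\beta_1$ enters only through $\rho_q=\beta_1^q+\kappa_q(1)$.

If the restriction of $f/\De_0^n$ to $L$ depended on $\rho_q$, then $\ini_n(f)(1,\beta)$ would have degree at least $q$ in $\beta_1$. But its degree is at most $n<q$. Hence $\phi_n$ is constant on the intersection of $X$ with any line in $L$ parallel to the $\rho_q$-axis.

Finally, an ideal $\JJ$ as in the statement is contained in $\II^{(n)}$. If $X\to\Bl_\JJ H$ exists, then $\JJ\OO_\XX$ is invertible with zero set $\EE$, so it is equal to $\OO_\XX(-2n\EE)$. The morphism is then given locally by ratios of the functions $f/\De_0^n$ with $f\in\JJ O$, and it contracts the same curves.
\end{proof}

\begin{cor}
If $g+1$ is a power of $2$, then $\phi_n$ is an open immersion if and only if $n\ge 2g+2$.
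\end{cor}

\begin{proof}
In this case $q=2g+2$.
\end{proof}

\begin{example}
For $g=3$ the failure of the conjecture can be seen directly. Let $G_1,G_2$ be ternary quadratic forms and let $G_3$ be a ternary quartic form, all with indeterminate coefficients. The family of plane quartics $G_1^2+tG_1G_2+t^2G_3=0$ specializes in $\MM_3$ to the double cover $w^2+G_2w+G_3=0$ of the conic $G_1=0$. Let $f$ be an integral polynomial on the space of quartics that vanishes on all squares. Completing the square gives
$$f(G_1^2+tG_1G_2+t^2G_3)\equiv t^2\,df_{G_1^2}(G_3-G_2^2/4)\pmod{t^3}.$$
The left-hand side is integral, so $df_{G_1^2}(G_2^2)$ is divisible by $4$. By polarization, $df_{G_1^2}$ is divisible by $2$. So in characteristic $2$ the limit of the family in $\Bl_RH$ does not depend on $G_3$.
\end{example}

\subsection{The fiber over $2$}

Theorem \ref{main-thm} also gives a statement over the field $k$. The scheme $X_k$ is smooth and irreducible. The map to it from the coarse space of $\XX_k$ is finite and birational, and so is an isomorphism. For $n\ge2g+2$, the open subscheme $X_k\sub(P_n)_k$ lies in the strict transform of $H_k$. Hence it is open in the blow-up of $H_k$ along $\II^{(n)}\OO_{H_k}$.

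Over $k$ one can also use functions that do not lift to $\II^{(n)}$. Let $\JJ_n\sub\OO_{H_k}$ be the ideal of all functions whose pullback to $\XX_k$ vanishes to order at least $2n$ along $\EE_k$. It contains $\II^{(n)}\OO_{H_k}$, so Lemma \ref{pullback-lem} gives a morphism $X_k\to\Bl_{\JJ_n}H_k$. For these ideals the bound of Theorem \ref{small-thm} is sharp to within one.

\begin{prop}\label{char2-prop}
The morphism $X_k\to\Bl_{\JJ_n}H_k$ contracts a curve for $1\le n<q$, and it is an open immersion for $n>q$.
\end{prop}

\begin{proof}
Let $\fn$ be a $k$-point of $X$ over $C_0$, with the base point chosen so that $\fn$ lies in $\Spec\Gamma$. The map $\EE\to\wt R$ is smooth, and its geometric fibers, the stacks of smooth double covers of genus $g$ of a fixed $\P^1$, are irreducible. So $2n\EE_k\times_H\Spec O$ is an irreducible Cartier divisor in a regular stack. Vanishing on it can therefore be tested at the single point $\fn$. By flat base change,
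\begin{equation}\label{J-eq}
\JJ_n\cdot(O/2)=\{f\in O/2\ :\ f/A_0^{2n}\in\Gamma_\fn/2\}.
\end{equation}

Let $n<q$, and let $\fn$ be given by the curve $w^2+w=x^{2g+1}$. For $f$ as in \eqref{J-eq}, the value of $f/A_0^{2n}$ at a point $[1,\beta]$ near $\fn$ is the coefficient of $t^{2n}$ in $\gamma_{1,\beta}(f)$. This is a polynomial of degree $\le n$ in $\beta$. By \eqref{Frobenius-eq}, on the line through $\fn$ parallel to the $\rho_q$-axis it is a rational function of $\beta_1^q$. So it is constant on this line.

Now let $n>q$, with $\fn$ arbitrary. We show that modulo $2$ every generator of $\Gamma$ has a pole of order at most $2q+1$ along $A_0=0$. By \eqref{J-eq}, the chart of the blow-up given by $A_0^{2n}$ then contains the image of $\Gamma$ and is contained in $\Gamma_\fn/2$. So the morphism is a local isomorphism at $\fn$, which proves the assertion.

Modulo $2$ we have $\si=A/A_0$. Put $u=d/A$ and $\varphi=B/A^2-B_0/A_0^2$. Then \eqref{sigma-d-eq} becomes $u^2+u=\varphi$, so
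$$u\equiv\varphi+\varphi^2+\varphi^4+\ldots+\varphi^q\pmod{x^{2q}}.$$
Since $A^{2q}\equiv A_0^{2q}\bmod x^{2q}$, the series $A_0^{2q}\varphi$ and $A_0^{2q}u$ have no poles modulo $x^{2q}$. The same then holds for $A_0^{2q}d$ and for $A_0^{2q}dd'$, because
$$d=Au,\qquad dd'=AA'(u+\varphi)+B'u.$$
Now $2m<2q$, and $Q_l(d)=(dd')_{l-1}$ modulo $2$. So the right-hand side of \eqref{rho2-eq} has a pole of order at most $2q$ for $j\le 2m$, and $\rho_j$ has a pole of order at most $2q+1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BE} D.~Bayer, D.~Eisenbud, {\it Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. 347 (1995), 719--756.

\bibitem{Fong} L.-Y.~Fong, {\it Rational ribbons and deformation of hyperelliptic curves}, J. Algebraic Geom. 2 (1993), 295--307.

\bibitem{EGA} A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967), 5--361.

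\bibitem{Hilbert} D.~Hilbert, {\it \"Uber die nothwendigen und hinreichenden covarianten Bedingungen f\"ur die Darstellbarkeit einer bin\"aren Form als vollst\"andiger Potenz}, Math. Ann. 27 (1886), 158--161.

\bibitem{LL} O.~A.~Laudal, K.~L{\o}nsted, {\it Deformations of curves I. Moduli for hyperelliptic curves}, in {\it Algebraic geometry (Troms{\o}, 1977)}, Lecture Notes in Math. 687, Springer, 1978, 150--167.

\bibitem{LK} K.~L{\o}nsted, S.~L.~Kleiman, {\it Basics on families of hyperelliptic curves}, Compositio Math. 38 (1979), 83--111.

\bibitem{MB} L.~Moret-Bailly, {\it Un th\'eor\`eme de puret\'e pour les familles de courbes lisses}, C. R. Acad. Sci. Paris S\'er. I Math. 300 (1985), 489--492.

\bibitem{PR} A.~Polishchuk, E.~Rains, {\it Hyperelliptic limits of quadrics through canonical curves and ribbons}, arXiv:1905.12113.

\end{thebibliography}

\end{document}
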